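# Periodic random jumps at arbitrary contrast: uniform Markov approximation and all limit processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider non-symmetric jump processes in a periodic medium in $\mathbb R^d$ with finitely many phases of arbitrary contrast. We prove that such a process, rescaled by $\varepsilon$, is within $O(\varepsilon)$ in law of an explicit diffusion modulated by the position in the period. The estimate holds from every starting point, and its constant is independent of time and of all the contrasts. We also determine all scaling limits of these processes, in arbitrary moving frames. They are exactly the processes described by multi-continuum systems in which some capacities may vanish.

## Introduction

We study Markov processes with jump intensity $a(x-y)\Lambda(x,y)$, where the periodic function $\Lambda$ takes values of very different orders. Piatnitski and Zhizhina [1] treated a medium with one connected fast phase, in which the jumps are symmetric, while all other jumps have rate of order $\varepsilon^2$. They showed that the diffusive limit is Markov if the position in the period is kept as a second variable. Two questions arise. Is this description tied to one balance between contrast and scale, or is it a general law? Which limits are possible when no balance is imposed?

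We answer both questions for any finite number of measurable phases, with no symmetry and no connectedness of the individual phases. The main hypothesis is that each phase mixes locally at a rate comparable to its total jump rate. For periodic walks on lattices this is no restriction.

Theorem 1 associates with the medium one operator
$$L=\Theta(\xi)\cdot\nabla_x\nabla_x+b(\xi)\cdot\nabla_x+Q,$$
where $Q$ generates the motion of the variable $\xi$ in the period. The coefficients do not depend on $x$. This operator describes the process on all time scales at once, with an error of the order of one period, uniformly in the rates. Theorem 2 lists all limit processes when the rates, the geometry and the frame vary with $\varepsilon$, and shows that every process on the list occurs.

Without symmetry the usual corrector is not bounded uniformly in the contrast. We use instead the corrector of the *symmetrized* jump chain, and show that it is bounded whatever the spectral gap. An inequality of div–curl type then compares the two generators in the energy norm. A weak-type resolvent bound turns this comparison into an estimate at fixed time.

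Markov limits at contrast $\varepsilon^2$ were obtained for lattice walks in [2] and for diffusions in [3]. Non-symmetric convolution type operators of bounded contrast were homogenized in [4], with operator estimates in [5]. Norm-resolvent estimates in $L^2$ for self-adjoint problems with one contrast parameter are proved in [6, 7]. Double porosity and multicomponent limits for prescribed scalings appear in [8, 9, 10], and multi-continuum systems are used for numerical upscaling in [11]. For symmetric diffusions with unrestricted geometry the class of limits is much larger [12]. Switching diffusion limits for chains with two time scales are discussed in [13], and hierarchies of time scales for finite chains in [14]. In random media, [15] proves classical homogenization beyond a length polynomial in the contrast. We know of no earlier estimate uniform in both time and contrast, and of no description of all limits, for non-reversible media.

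Several tools are borrowed. For reversible lattice walks our corrector gives the harmonic realization of Kotani and Sunada [16]. Bounding antisymmetric forms by cycle decompositions is a known device, see [17]. The integration by parts in the inverse Laplace transform follows the proof of the Kreiss matrix theorem in [18]. The renewals come from Nummelin's splitting [19].

Section 1 contains the assumptions. The uniform approximation is proved in Section 2 and the classification in Section 3. Section 4 describes the limit equations. The correctors are constructed in the Appendix.

## 1. Problem setup

Let $\Omega\subset[0,1)^d$ be a Borel set, and write $x=[x]+\{x\}$. A *jump* is a triple $e=(\xi,\eta,n)\in\Omega\times\Omega\times\mathbb Z^d$. It takes a point $x$ with $\{x\}=\xi$ to $[x]+n+\eta$.

The process $\mathfrak X(t)$ on $\Omega+\mathbb Z^d$ jumps at rate $r(\xi)$ and chooses its jump according to a probability kernel $P(\xi,de)$. The Borel function $r$ is positive and bounded, but no bound on it enters our estimates. We also write $P$ for the induced kernel on $\Omega$, so that $k(t)=\{\mathfrak X(t)\}$ has generator $Q=r(P-I)$.

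For a function $u$ on $\Omega$ put $u^-(e)=u(\xi)$, $u^+(e)=u(\eta)$ and $\Delta u=u^+-u^-$. Let $\langle n\rangle=1+|n|$.

**(H1)** There are a Borel partition of $\Omega$ into *pieces* $U_1,\dots,U_N$, probability measures $\nu_i$ on $U_i$, and $\delta\in(0,1)$ such that
$$P(\xi;\ \eta\in B,\ n=0)\ge\delta\,\nu_i(B),\qquad \xi\in U_i .$$

**(H2)** There are $R,K\ge1$ and numbers $\kappa_{ij}(n)$, $|n|>R$, such that $P(\xi;\eta\in B,n)\le\kappa_{ij}(n)\nu_j(B)$ for $\xi\in U_i$, $B\subset U_j$, and
$$\sum_{|n|>R}|n|\,\ell(n)^2\kappa_{ij}(n)\le K\sum_{|n|\le R}\ell(n)^2p_{ij}(n)$$
for every real affine function $\ell$. Here $p_{ij}(n)=\int\nu_i(d\xi)P(\xi;\eta\in U_j,n)$.

**(H3)** From every point of $\Omega$, every piece is reached with positive probability.

Condition (H2) is void when $|n|\le R$ for all jumps. Every periodic walk of range $R$ with $N$ sites in the period satisfies (H1) with $\delta=1/2$, since one may add fictitious jumps $(\xi,\xi,0)$. Condition (H3) is not needed in Section 3. Throughout, $C$ denotes constants that depend only on $d,N,\delta,R,K$.

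Our main example is the operator
$$Au(x)=\int_{\mathbb R^d}a(x-y)\Lambda(x,y)\big(u(y)-u(x)\big)\,dy. \tag{1}$$
We assume that $a\ge0$, that $a(z)\ge c>0$ for $|z|\le r_0$, and that $\sum_n\langle n\rangle^3a^*(n)<\infty$, where $a^*(n)$ is the supremum of $a$ over $-n+(-1,1)^d$. The period is divided into finitely many Borel phases $Y_\lambda$. The function $\Lambda$ is periodic, and for $\{x\}\in Y_\lambda$, $\{y\}\in Y_{\lambda'}$
$$\alpha_1c_{\lambda\lambda'}\le\Lambda(x,y)\le\alpha_2c_{\lambda\lambda'},\qquad 0\le c_{\lambda\lambda'}\le c_{\lambda\lambda},\quad c_{\lambda\lambda}>0,\quad\alpha_1>0 .$$
The model of [1] has two phases, an even kernel $a$, $c_{11}=1$ and $c_{12}=c_{21}=c_{22}=\varepsilon^2$. Our decay condition on $a$ is slightly stronger than the third moment assumed there.

**Proposition 1.** *After removal of a null set of points, the process generated by (1) satisfies (H1) and (H2) with constants independent of all the $c_{\lambda\lambda'}$, and with $r$ constant on each piece.*

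*Proof.* Take as pieces the non-null intersections of the phases with the cubes of a grid of diameter at most $r_0$. Let $\nu_i$ be the normalized Lebesgue measure. On $Y_\lambda$ put $r=\alpha_2\|a\|_{L^1}c_{\lambda\lambda}$, and complete $P$ by fictitious jumps. This gives (H1).

Let $Z_{ij}$ be the set of $n$ with $\int_{U_i}\int_{U_j}a(\xi-\eta-n)\,d\eta\, d\xi>0$. Outside a null set of $\xi$, only these $n$ occur in jumps from $U_i$ to $U_j$. Choose $R$ so that each $Z_{ij}\cap\{|n|\le R\}$ has the same affine hull as $Z_{ij}$. For $U_i\subset Y_\lambda$ and $U_j\subset Y_{\lambda'}$, let $\kappa_{ij}$ be a fixed multiple of $(c_{\lambda\lambda'}/c_{\lambda\lambda})a^*\mathbf 1_{Z_{ij}}$.

Up to the common factor $c_{\lambda\lambda'}/c_{\lambda\lambda}$, the two sums in (H2) are comparable to fixed quadratic forms on the finite-dimensional space of affine functions. The left one vanishes whenever the right one does. Hence (H2) holds. ∎

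Multiplying $\Lambda$ by any bounded positive periodic function of $x$ changes only $r$. So Theorem 1 below also allows a continuum of contrasts.

A finite nonzero measure $\sigma$ on $\Omega$ is called *admissible* if $\sigma P\le2\sigma$. We set
$$\mu(de)=\sigma(d\xi)P(\xi,de),\qquad\hat\mu=\langle n\rangle\mu,\qquad E_{ij}=\{e:\ \xi\in U_i,\ \eta\in U_j\}.$$
Let $\Pi u$ be the function equal to $\nu_i(u)$ on $U_i$.

**Lemma 1.** *We have $\int\langle n\rangle^3P(\xi,de)\le C$ for all $\xi$. If $\sigma$ is admissible, then both marginals of $\hat\mu$ on $\Omega$ are at most $C\sigma$, and*
$$\int_{E_{ij}}\ell(n)^2d\hat\mu\le C\int_{E_{ij}\cap\{|n|\le R\}}\ell(n)^2d\mu\quad\text{for affine }\ell, \tag{2}$$
$$\delta\int|u-\Pi u|^2d\sigma\le\int_{\{n=0\}}|\Delta u|^2d\mu. \tag{3}$$

*Proof.* The moment bound is (H2) applied to the coordinate functions. Inequality (3) follows from (H1) and Jensen's inequality, for any $\sigma$. Admissibility and (H1) give
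$$\sigma\ge\tfrac12\sigma P\ge\tfrac\delta2\,\sigma(U_i)\,\nu_i\quad\text{on }U_i. \tag{4}$$
Thus $\sigma(U_i)p_{ij}(n)$ is at most $2/\delta$ times the $\mu$-measure of the jumps in $E_{ij}$ with this $n$. Now (2) follows from (H2).

By (H2) with $\ell=1$, the jumps with $|n|>R$ contribute at most $C\,\sigma P(U_j)\,\nu_j\le C\sigma$ to the second marginal of $\hat\mu$ on $U_j$. The other contributions to the marginals are clearly at most $C\sigma$. ∎

## 2. Uniform approximation of the semigroups

In this section (H1)–(H3) hold. Then every admissible measure charges every piece, and $P$ has a unique invariant probability measure $\pi$ (see the Appendix).

**Proposition 2.**

*(a) For every admissible $\sigma$ there is $\chi_\sigma:\Omega\to\mathbb R^d$ with $|\chi_\sigma|\le C$ such that $\zeta_\sigma=n+\Delta\chi_\sigma$ satisfies*
$$\int\zeta_\sigma\,\Delta\varphi\,d\mu=0\qquad\text{for all }\varphi\in L^2(\sigma). \tag{5}$$

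*(b) For every bounded Borel $\varphi:\Omega\to\mathbb R^d$ there is $\psi$ with $|\psi|\le C\sup|\varphi|$ and*
$$(I-P)\psi(\xi)=\int\zeta_\pi\cdot\Delta\varphi\;P(\xi,de)\qquad\text{for all }\xi .$$

We prove this in the Appendix. Define
$$b(\xi)=r(\xi)\int\zeta_\pi\,P(\xi,de),\qquad\Theta(\xi)=\frac{r(\xi)}2\int\zeta_\pi\otimes\zeta_\pi\,P(\xi,de). \tag{6}$$
The operator $L=\Theta\cdot\nabla_x\nabla_x+b\cdot\nabla_x+Q$ generates the Markov process $(\mathfrak Y,k)$, where
$$\mathfrak Y(t)=x+\int_0^tb(k(s))\,ds+\int_0^t\sqrt{2\Theta(k(s))}\,dB(s),\qquad k(0)=\{x\},$$
and the Brownian motion $B$ is independent of $k$.

**Theorem 1.** *For all $x\in\Omega+\mathbb Z^d$, $t\ge0$, $\theta\in\mathbb R^d$ and bounded Borel $f$,*
$$\Big|\mathbb E_x\big[\mathrm e^{\mathrm i\theta\cdot\mathfrak X(t)}f(k(t))\big]-\mathbb E_x\big[\mathrm e^{\mathrm i\theta\cdot\mathfrak Y(t)}f(k(t))\big]\Big|\le C|\theta|\sup|f|. \tag{7}$$
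*Consequently, if $F(x_1,\dots,x_l)=\int\mathrm e^{\mathrm i\sum\theta_j\cdot x_j}\hat F(d\theta)$ for a finite complex measure $\hat F$, then for all $\varepsilon>0$ and all times $t_1,\dots,t_l$,*
$$\big|\mathbb E_xF(\varepsilon\mathfrak X(t_1),\dots,\varepsilon\mathfrak X(t_l))-\mathbb E_xF(\varepsilon\mathfrak Y(t_1),\dots,\varepsilon\mathfrak Y(t_l))\big|\le Cl\varepsilon\int\sum_j|\theta_j|\,|\hat F|(d\theta). \tag{8}$$
*The constant $C$ depends only on $d,N,\delta,R,K$.*

**Remark 1.** The right side of (8) is invariant under translations of $F$, so the estimate holds in every moving frame. The order is sharp: for the standard Poisson process, $f=1$ and $\theta=t^{-1/2}\to0$, the left side of (7) is asymptotic to $\mathrm e^{-1/2}\theta/6$.

The proof uses two lemmas.

**Lemma 2.** *Let $\sigma$ be admissible and $u,v\in L^2(\sigma)$. Put $u_0=\Pi u$ and $u_1=u-u_0$. Then*
$$\int\big(|u_1^-|^2+|u_1^+|^2+|\Delta u_0|^2+|\Delta u|^2\big)d\hat\mu\le C\|\Delta u\|^2_{L^2(\mu)}, \tag{9}$$
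$$\Big|\int\zeta_\sigma\,\Delta u\;v^-d\mu\Big|\le C\|\Delta u\|_{L^2(\mu)}\|\Delta v\|_{L^2(\mu)}. \tag{10}$$

*Proof.* The terms with $u_1$ in (9) are bounded by (3) and the bound on the marginals. This bounds $\Delta u_0$ in $L^2(\mu)$. Since $\Delta u_0$ is constant on $E_{ij}$, (2) with $\ell=1$ bounds it in $L^2(\hat\mu)$. So (9) holds.

Let $\zeta$ be one coordinate of $\zeta_\sigma$, so that $|\zeta|\mu\le C\hat\mu$. Decompose $v=v_0+v_1$ in the same way. Applying (5) to $u_1v_0$ we get
$$\int\zeta\,\Delta u\,v^-d\mu=\int\zeta\big(\Delta u\,v_1^--u_1^+\Delta v_0-\tfrac12\Delta u_0\Delta v_0\big)d\mu+\int\zeta\,\Delta u_0\,\frac{v_0^-+v_0^+}2\,d\mu .$$
The first integral on the right is controlled by (9). The second equals $\sum_{i<j}J_{ij}\omega_{ij}$, where
$$J_{ij}=\int_{E_{ij}}\zeta\,d\mu-\int_{E_{ji}}\zeta\,d\mu,\qquad\omega_{ij}=\tfrac12(u^j-u^i)(v^i+v^j),$$
and $u^i=\nu_i(u)$, $v^i=\nu_i(v)$.

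By (5), $J$ is a divergence-free flow on $\{1,\dots,N\}$. It is therefore a sum of unit flows around simple oriented cycles $\mathcal C$, with weights $a_{\mathcal C}\ge0$ such that $\sum_{\mathcal C\ni(i,j)}a_{\mathcal C}=\max(J_{ij},0)$. The sum of $\omega$ over a cycle does not change when a constant is added to $v$. Hence
$$\Big|\sum_{\mathcal C}\omega_{ij}\Big|\le\sum_{\mathcal C}|u^j-u^i|\sum_{\mathcal C}|v^j-v^i|\le N\Big(\sum_{\mathcal C}|u^j-u^i|^2\Big)^{1/2}\Big(\sum_{\mathcal C}|v^j-v^i|^2\Big)^{1/2}.$$
Multiply by $a_{\mathcal C}$ and sum over the cycles. The Cauchy–Schwarz inequality, the bound $|J_{ij}|\le C\hat\mu(E_{ij}\cup E_{ji})$ and (9) give (10). ∎

Our operators are not uniformly sectorial, because different phases may move with different large velocities. The next lemma replaces sectoriality.

**Lemma 3.** *Let $\mathcal D$ be a bounded operator on a Hilbert space, with $q(u):=\operatorname{Re}\langle\mathcal Du,u\rangle\ge\frac12\|u\|^2$. Suppose that $|\langle\mathcal Du,u\rangle|\le C_0\,q(u)$ on a subspace of codimension at most $N$. Then*
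$$\int_{\mathbb R}\|(\mathcal D+\mathrm i\tau)^{-1}\|^{3/2}d\tau\le C(C_0,N).$$

*Proof.* Put $N'=N+1$ and $A_0=(C_0+10)N'$. The resolvent has norm at most 2. So it suffices to show that, for every $s>0$, the set $\{\tau:\|(\mathcal D+\mathrm i\tau)^{-1}\|>1/s\}$ has measure at most $2N'A_0s$.

Otherwise this set contains points $\tau_1,\dots,\tau_{N'}$ of one sign, at distance at least $A_0s$ from zero and from each other. Choose unit vectors $u_j$ with $\|(\mathcal D+\mathrm i\tau_j)u_j\|\le s$. Then $q(u_j)\le s$, and the Cauchy–Schwarz inequality for $q$ gives $|\langle\mathcal Du_j,u_l\rangle+\langle u_j,\mathcal Du_l\rangle|\le2s$. It follows that $|\tau_j-\tau_l|\,|\langle u_j,u_l\rangle|\le4s$. Since $|\tau_j|\le\sqrt{\tau_j\tau_l}+|\tau_j-\tau_l|$, we obtain
$$|\tau_j\langle u_j,u_l\rangle|\le4A_0^{-1}\sqrt{\tau_j\tau_l}+4s,\qquad j\ne l .$$

Some combination $u=\sum c_ju_j$ with $\sum|c_j|^2=1$ lies in the given subspace. It satisfies $q(u)\le N's$, whereas
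$$|\langle\mathcal Du,u\rangle|\ge\Big(1-\frac{4N'}{A_0}\Big)\sum_j|\tau_j||c_j|^2-5N's\ge(A_0-9N')s>C_0N's .$$
This is a contradiction. ∎

*Proof of Theorem 1.* Multiplying $r$ by $t$, we may assume that $t=1$. We may also assume that $|\theta|\le1/C$ with $C$ large, since otherwise (7) is trivial.

**Step 1. A measure adapted to the starting point.** Let $\xi_0=\{x\}$ and set
$$\rho=\delta_{\xi_0}\big(I-(r+1)(P-I)\big)^{-1},\qquad\sigma=(r+1)\rho .$$
Then $\rho$ is a probability measure with an atom at $\xi_0$, and
$$\sigma P-\sigma=\rho-\delta_{\xi_0},\qquad\rho(2-Q)=\delta_{\xi_0}+\rho P. \tag{11}$$
In particular $\sigma$ is admissible. Write $\mu=\mu_r+\mu_0$, where $\mu_0=\rho(d\xi)P(\xi,de)$ and $\mu_r=r(\xi)\mu_0$.

Put $\alpha=\theta\cdot\zeta_\sigma$, and define bounded operators on $L^2(\rho)$ by
$$Hu=r\int(\mathrm e^{\mathrm i\alpha}u^+-u^-)P(\cdot,de),\qquad H_0u=r\int\big(\Delta u+(\mathrm i\alpha-\tfrac12\alpha^2)u^-\big)P(\cdot,de).$$
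Let $\mathfrak Y^\sigma$ be defined like $\mathfrak Y$, with $\zeta_\sigma$ in (6). By the Feynman–Kac formula and the bound $|\chi_\sigma|\le C$,
$$\begin{aligned}\mathrm e^{H}f(\xi_0)&=\mathbb E_x\big[\mathrm e^{\mathrm i\theta\cdot(\mathfrak X(1)-x)}f(k(1))\big]+O(|\theta|\sup|f|),\\ \mathrm e^{H_0}f(\xi_0)&=\mathbb E_x\big[\mathrm e^{\mathrm i\theta\cdot(\mathfrak Y^\sigma(1)-x)}f(k(1))\big].\end{aligned} \tag{12}$$

**Step 2. Comparison of the forms.** Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\rho)$. By (11),
$$\|u\|_E^2:=2\operatorname{Re}\langle(2-H_0)u,u\rangle=2\|u\|^2+|u(\xi_0)|^2+\rho P(|u|^2)+\int\big(|\Delta u|^2+\alpha^2|u^-|^2\big)d\mu_r .$$
The same integral with respect to $\mu_0$, and hence with respect to $\mu$, is at most $C\|u\|_E^2$. We claim that even
$$\int\big(|\Delta u|^2+\alpha^2|u^-|^2\big)d\hat\mu\le C\|u\|_E^2. \tag{13}$$
The first term is covered by (9). By (3) and the third moment bound, $\int\alpha^2|u_1^-|^2d\hat\mu\le C\|u\|_E^2$. Therefore $\int\alpha^2|u_0^-|^2d\mu\le C\|u\|_E^2$, and it remains to replace $\mu$ by $\hat\mu$ here.

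Put $\beta=\theta\cdot(\chi_\sigma-\Pi\chi_\sigma)$. Condition (H1) gives $\int\alpha^2P(\xi,de)\ge\delta\beta(\xi)^2$, so $\int|\beta u_0|^2d\sigma\le C\|u\|_E^2$. Since
$$|u_0^-\Delta\beta|\le|(\beta u_0)^-|+|(\beta u_0)^+|+C|\Delta u_0|,$$
the norm of $u_0^-\Delta\beta$ in $L^2(\hat\mu)$ is at most $C\|u\|_E$. On $E_{ij}$ the function $u_0^-$ is constant and $\alpha-\Delta\beta$ is an affine function of $n$. So (2) completes the proof of (13).

Taylor's formula and the bound $|\alpha|\le C|\theta|\langle n\rangle$ give
$$\Big|\langle(H-H_0)u,v\rangle-\mathrm i\int\alpha\,\Delta u\,\overline{v^-}\,d(\mu-\mu_0)\Big|\le C|\theta|\int\big(|\Delta u|+|\alpha u^-|\big)|\alpha v^-|\,d\hat\mu .$$
We estimate the right side by (13) and the integral against $\mu$ by (10). The integral against $\mu_0$ is at most $C|\theta|\,\|\Delta u\|_{L^2(\mu)}\|v\|$. Thus
$$|\langle(H-H_0)u,v\rangle|\le C|\theta|\,\|u\|_E\|v\|_E. \tag{14}$$

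**Step 3. From the forms to the semigroups.** As $\theta$ is small, both $\mathcal D=2-H$ and $\mathcal D=2-H_0$ satisfy $\operatorname{Re}\langle\mathcal Du,u\rangle\ge\frac14\|u\|_E^2$. If $\Pi u=0$, then by (3)
$$|\langle\mathcal Du,u\rangle|\le C\int|u|^2d\sigma\le C\|u\|_E^2 .$$
For $z=2+\mathrm i\tau$ put $\mathcal R=(z-H)^{-1}$, $\mathcal R_0=(z-H_0)^{-1}$ and $\omega(\tau)=\max(\|\mathcal R\|,\|\mathcal R_0\|)$. Lemma 3 yields $\int\omega^{3/2}d\tau\le C$.

Coercivity gives $\|\mathcal Ru\|_E\le2\omega^{1/2}\|u\|$, and the same bound holds for $\mathcal R_0$ and $\mathcal R^*$. Define $h\in L^2(\rho)$ by $\langle u,h\rangle=u(\xi_0)$. Since $|\langle u,h\rangle|\le\|u\|_E$, we have
$$\|\mathcal R^*h\|_E\le4,\qquad\|\mathcal R^*h\|\le2\omega^{1/2},\qquad\|(\mathcal R^*)^2h\|_E\le4\omega .$$
Consider
$$g(z)=(\mathcal Rf-\mathcal R_0f)(\xi_0)=\langle(H-H_0)\mathcal R_0f,\mathcal R^*h\rangle .$$
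By (14),
$$|g'(z)|\le C|\theta|\big(\|\mathcal R_0^2f\|_E\|\mathcal R^*h\|_E+\|\mathcal R_0f\|_E\|(\mathcal R^*)^2h\|_E\big)\le C|\theta|\,\omega^{3/2}\sup|f| .$$
The function $-g'$ is the Laplace transform of $t\,(\mathrm e^{tH}f-\mathrm e^{tH_0}f)(\xi_0)$. Inverting it at $t=1$ we obtain
$$|(\mathrm e^Hf-\mathrm e^{H_0}f)(\xi_0)|\le\frac{\mathrm e^2}{2\pi}\int|g'(2+\mathrm i\tau)|\,d\tau\le C|\theta|\sup|f| .$$
By (12), this proves (7) with $\mathfrak Y^\sigma$ in place of $\mathfrak Y$.

**Step 4. Return to the coefficients (6).** The process $\mathfrak Y^\sigma$ depends on the chosen time and starting point. We compare it with $\mathfrak Y$. Let $\varphi=\chi_\sigma-\chi_\pi$ and take $\psi$ from Proposition 2(b). By (5) and (11),
$$\int|\Delta\varphi|^2d\mu=-\int\zeta_\pi\cdot\Delta\varphi\,d\mu=(\sigma P-\sigma)(\psi)\le C .$$
Let $V=\int_0^1r(k(s))\int|\Delta\varphi|^2P(k(s),de)\,ds$. By (11), $\rho\ge\delta_{\xi_0}(2-Q)^{-1}$. Hence $\mathbb E_xV\le\mathrm e^2\int|\Delta\varphi|^2d\mu_r\le C$.

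Given the path $k$, realize the pair $(\mathfrak Y(1)-x,\mathfrak Y^\sigma(1)-x)$ as a Gaussian vector, by using the $2d$-dimensional vector $(\zeta_\pi,\zeta_\sigma)$ in (6). Then $\mathfrak Y^\sigma(1)-\mathfrak Y(1)$ has total conditional variance $V$ and conditional mean
$$\int_0^1Q\varphi(k(s))\,ds=\varphi(k(1))-\varphi(\xi_0)-M(1),$$
where $M$ is a martingale with $\mathbb E_x|M(1)|^2=\mathbb E_xV$. Therefore $\mathbb E_x|\mathfrak Y^\sigma(1)-\mathfrak Y(1)|^2\le C$, and (7) follows.

By the Markov property, each joint characteristic function at $l$ times is obtained by composing $l$ operators of the kind compared in (7). These are contractions in the supremum norm. Replacing them one at a time and integrating against $\hat F$ gives (8). ∎

## 3. Invariance principle and description of all limit processes

We first define the limits. Let $G^\star=G\cup\{\star_1,\dots,\star_p\}$, where $G$ is at most countable. Let $\mathbf k(s)$ be a Markov jump process on $G^\star$ with bounded rates; jumps from a state to itself are allowed. We require that $G$ be a disjoint union of finitely many classes $G_i$ with the following property. All states of $G_i$ have the same jump rate $q_i\ge0$, and each of them jumps to one distinguished state of $G_i$ at rate at least $\delta q_i$, for some $\delta>0$.

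Let $m\ge0$, $b\in\mathbb R^d$ and a positive semidefinite matrix $\Theta$ be functions on $G^\star$. They are constant on $G$, and $\Theta=0$ on $G$. With a Brownian motion $B$ independent of $\mathbf k$, set
$$T(s)=\int_0^sm(\mathbf k)\,ds',\qquad Z(s)=\int_0^sb(\mathbf k)\,ds'+\int_0^s\sqrt{2\Theta(\mathbf k)}\,dB .$$
Assume that $T(\infty)=\infty$ almost surely from every state. For any initial law of $\mathbf k$, we call
$$X(t)=Z(T^{-1}(t)),\qquad T^{-1}(t)=\inf\{s:T(s)>t\},$$
a *multi-continuum process*.

Now consider a sequence of media indexed by $\varepsilon\to0$. They satisfy (H1) and (H2) with the same $N,\delta,R,K$, and $r$ equals a constant $r_i$ on each piece. The pieces, the kernel $P$, the rates $r_i$ and the initial law may depend on $\varepsilon$ in any way. The time scale is included in $r$. For arbitrary vectors $v=v_\varepsilon$ put
$$X_\varepsilon(t)=\varepsilon\big(\mathfrak X(t)-\mathfrak X(0)\big)-v_\varepsilon t .$$
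The only relation we impose between the scales is
$$\sup_\varepsilon\,\sup_x\,\sup_{t\le1}\mathbb E_x|X_\varepsilon(t)|^2<\infty. \tag{15}$$

**Theorem 2.**

*(a) Under these assumptions there are a subsequence and a multi-continuum process $X$ such that the finite-dimensional distributions of $X_\varepsilon(t)$, $t>0$, converge to those of $X$. The total number of states $\star_j$ and classes $G_i$ is at most $N$. If $m>0$ wherever $(b,\Theta)\ne0$, the convergence holds in law in $D[0,\infty)$. If the pieces are single points, one can take $|G^\star|\le N$.*

*(b) Every multi-continuum process is the limit of such a sequence, for some $N,\delta,R,K$.*

*Proof of (a).* We replace $\mathfrak X$ by $[\mathfrak X]$, which changes $X_\varepsilon$ by $O(\varepsilon)$. We pass to subsequences freely, so each of the numerical sequences below is either bounded or tends to infinity. Constants may now depend on (15).

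By (H1), each jump from $U_i$ can be declared, with probability $\delta$, a *renewal*. In a renewal the particle passes instantly through an auxiliary state $o_i$ and lands in the same cell with law $\nu_i$.

**Step 1. The wells.** Let $\mathfrak e$ be an independent exponential time of mean one. Start the process, with equal probabilities, from one of $o_1,\dots,o_N$ or from the given initial law. A bound on a mean number of events before $\mathfrak e$ then implies such a bound before any fixed time, for each of these starts.

Let $\mu(de)$ be the mean number of jumps $e$ before $\mathfrak e$. Then $\mu=\sigma(d\xi)P(\xi,de)$, where $\sigma=r\rho$ and $\rho$ is the law of $k(\mathfrak e)$. Counting arrivals and departures gives $\sigma P\le\sigma+\rho$.

Call $U_i$ *busy* if $\sigma(U_i)\to\infty$. On a busy piece $r_i\to\infty$ and $\sigma P\le2\sigma$. So (4) and (2) hold for busy $i$. In particular
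$$\int_{E_{ij}}\langle n\rangle^3d\mu\le C\mu(E_{ij})\qquad(i\text{ busy}). \tag{16}$$
For busy $i,j$, any function $\varphi$ and any numbers $\varphi_l$, we also have
$$\int_{E_{ij}}|\Delta\varphi-(\varphi_j-\varphi_i)|^2d\mu\le6\sum_l\int_{U_l}|\varphi-\varphi_l|^2d\sigma. \tag{17}$$
Call $i\ne j$ *linked* if $\mu(E_{ij}\cup E_{ji})\to\infty$. Linked pieces are busy.

The function $w(\xi)=\mathbb E_\xi X_\varepsilon(\mathfrak e)$ is bounded by (15), and it solves
$$w=r\int(\varepsilon n+\Delta w)P(\cdot,de)-v. \tag{18}$$
Hence
$$M(t)=X_\varepsilon(t)+w(k(t))-\int_0^tw(k(s))\,ds$$
is a martingale, with $\mathbb E|M(t)|^2\le C(1+t^2)$. It remains a martingale when the states $o_i$ are inserted, with $w(o_i)=w_i:=\nu_i(w)$. Its quadratic variation gives
$$\int|\varepsilon n+\Delta w|^2d\mu\le C. \tag{19}$$

By (3), (17) and (19), $\int_{E_{ij}}|\varepsilon n+w_j-w_i|^2d\mu\le C$ for busy $i,j$. With (16) this shows that $w_j-w_i\to0$ for linked pairs. Moreover
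$$\mu(\varepsilon|n|>h)\to0\qquad\text{for every }h>0. \tag{20}$$
Indeed, if $i,j$ are linked, or if $i=j$ is busy, (2) applied to the coordinates of $\varepsilon n+w_j-w_i$ bounds the contribution of $E_{ij}$ by $C\varepsilon h^{-3}$. For the other pairs with $i$ busy use (16). If $i$ is not busy, use the third moment bound.

Call $U_i$ *fast* if $r_i/(1+|v|)\to\infty$, and *slow* otherwise. Busy pieces are fast, since (18) and (19) give $\sigma(U_i)|v|^2/r_i^2\le C$ for them. A *well* is the union of the pieces in one connected component of the graph of links on the fast pieces. The mean number of jumps before $\mathfrak e$ that do not have both ends in one well is bounded.

**Step 2. Excursions inside a well are small.** Fix a well $W$ and choose a *base* piece $U_j\subset W$. Cut the parts of the path inside $W$ into *stretches* at entrances, exits and visits to $o_j$. The entrance and exit jumps are not part of a stretch.

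Let $D$ be the largest displacement of $(t,X_\varepsilon(t))$ from its present value until the end of the current stretch. For a whole stretch we call this its radius. Let $\gamma_i$ be the mean number of visits to $o_i$ before $\mathfrak e$. We claim that for every $h>0$
$$\sup_{\xi\in W}\mathbb P_\xi(D>h)\to0,\qquad\gamma_j\,\mathbb P_{o_j}(D>h)\to0. \tag{21}$$

We first show that
$$\gamma_j\,\mathbb P_{o_j}(D>h)\le C_h. \tag{22}$$
If a stretch from $o_j$ exceeds the displacement $h$, it does so within time $h$. The next jump is a renewal with probability $\delta$, and the displacement while waiting for it tends to zero in probability. So, with conditional probability bounded below, the stretch reaches before $\mathfrak e$ some $o_l$ with $U_l\subset W$, at distance more than $h/2$ from its start.

Since $w_l-w_j\to0$, at that moment either a time $h'$ has elapsed or $M$ has changed by at least $h/4$. Here $h'>0$ depends only on $h$ and the bound on $w$. These increments of $M$ are taken over disjoint intervals bounded by stopping times. The mean number of such stretches is therefore at most $1/h'+16h^{-2}\mathbb E|M(\mathfrak e)-M(0)|^2$. This proves (22).

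Next let $U_i\subset W$ with $i\ne j$. Let $\varphi$ be the probability of hitting $o_i$ before hitting $o_j$, leaving $W$ or reaching time $\mathfrak e$. Thus $\varphi(o_i)=1$ and $\varphi(o_j)=0$, and we put $\varphi=0$ after $\mathfrak e$. Set $\beta_i=1-\nu_i(\varphi)$.

At every state other than $o_i$, the function $\varphi$ is harmonic or zero. Sum the increments of $\varphi^2$ along the path. This shows that the mean sum of the squared increments of $\varphi$ is at most $2\gamma_i\beta_i$. By (17) with $\varphi_l=\varphi(o_l)$,
$$\mu(E_{ll'})\,|\varphi(o_l)-\varphi(o_{l'})|^2\le C\gamma_i\beta_i$$
for linked $l,l'$. A chain of links joins $i$ to $j$, so $\gamma_i\beta_i\to\infty$.

Counting last visits shows that $\gamma_i\beta_i$ is the mean number of stretches that visit $o_i$ before $\mathfrak e$. Apply the strong Markov property at the first such visit in each stretch. It follows that $\gamma_i\beta_i\,\mathbb P_{o_i}(D>h)$ is at most the mean number of stretches of radius more than $h/2$ that begin before $\mathfrak e$. This number is bounded, by (22) and the bound on the number of entrances. Hence $\mathbb P_{o_i}(D>h)\to0$.

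From any $\xi\in W$, a renewal or an exit occurs within a geometric number of steps, and each step has a vanishing displacement. This gives the first relation in (21). Stopping when the displacement first exceeds $h$, we get
$$\gamma_j\mathbb P_{o_j}(D>3h)\le\mathrm e^h\mu(\varepsilon|n|>h)+\gamma_j\mathbb P_{o_j}(D>h)\sup_{\xi\in W}\mathbb P_\xi(D>h).$$
With (20) and (22), this gives the second relation.

In particular, the largest radius of a stretch begun before a fixed time tends to zero in probability. By (20), so does the largest jump of $X_\varepsilon$.

**Step 3. A new clock.** We reparametrize the curve $(t,X_\varepsilon(t))$ by a variable $s$.

- In slow pieces we put $ds=(1+|v|)\,dt$.
- At each visit to a base state $o_j$ we wait an independent exponential $s$-time of mean $1/\gamma_j$.
- All stretches are run through in zero $s$-time.

Denote the resulting curve by $(T_\varepsilon(s),Z_\varepsilon(s))$.

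The $s$-time used before $\mathfrak e$ has bounded mean. Each well contributes at most one. A slow piece contributes $(1+|v|)\rho(U_i)=(1+|v|)\sigma(U_i)/r_i$. This is bounded if $v$ is bounded. If $|v|\to\infty$, apply (15) on the event that no jump occurs before time $\min(1,1/r_i)$. This gives $|v|\le Cr_i$, and $\sigma(U_i)$ is bounded because the piece is not busy.

We say that the state is $\star_j$ from a visit to the base state $o_j$ until the exit from its well. In this state the stretches arrive as a Poisson process of rate $\gamma_j$. Those that end with an exit arrive at rate $\gamma_j\mathbb P_{o_j}(\text{exit})$. This rate is at most one plus the mean number of exits before $\mathfrak e$, so it is bounded. The stretches that return to $o_j$ are independent of them, and their increments form a compound Poisson process $\Sigma_j(s)$ in $\mathbb R^{1+d}$.

By (21) there are $h_\varepsilon\to0$ such that stretches of radius more than $h_\varepsilon$ arrive at a vanishing rate. Discard them, and let $a_\varepsilon$ and $S_\varepsilon$ be the mean and covariance of $\Sigma_j(1)$. The time component of $a_\varepsilon$ is at most $\mathrm e^{h_\varepsilon}$, because the stretches completed before $\mathfrak e$ have total duration at most $\mathfrak e$. The variance of the time component therefore tends to zero.

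Suppose that $\lambda_\varepsilon=|a_\varepsilon|+\operatorname{tr}S_\varepsilon\to\infty$. By the functional Lindeberg theorem, $\Sigma_j(s/\lambda_\varepsilon)$ converges along a subsequence to a nonzero Brownian motion with drift, whose time component is zero. Exits do not occur on this scale. So $X_\varepsilon$, started at $o_j$, leaves every fixed ball before time 1 with probability tending to one. This contradicts Doob's inequality for $M$.

Thus $\lambda_\varepsilon$ is bounded, and
$$\Sigma_j(s)\Rightarrow\big(m_js,\ b_js+\sqrt{2\Theta_j}\,B(s)\big)$$
for some $m_j,b_j,\Theta_j$. These are the coefficients at $\star_j$.

In slow pieces the curve moves with velocity $(1,-v)/(1+|v|)$. Its limit defines $(m,b)$ on $G$. The jump rates in slow pieces converge to $q_i=\lim r_i/(1+|v|)$.

**Step 4. The modulating process.** Call time zero, the departures from the states $\star_j$, and the renewals in slow pieces *regenerations*. Label each holding interval in a slow piece by a word. The word consists of the type of the last regeneration, followed by the indices of the slow pieces occupied at each step since then. Let $G_i$ be the set of words ending in $i$.

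By the strong Markov property at regenerations, the successive states $\star_j$ and words form a Markov chain, with finitely many transitions from each state. A word in $G_i$ is followed, with probability $\delta$, by the word that records a renewal in $U_i$. Since $r$ is constant on pieces, the holding times are independent exponentials given this chain. The processes $\Sigma_j$ used in the successive sojourns are independent of the chain and of the holding times.

Between two successive states the particle performs only stretches and jumps that are not inside a well. Before a fixed time their number is tight, and by Step 2 their total effect vanishes. For the same reason, the probability that the chain has no next state before a fixed time tends to zero.

By a diagonal argument all transition probabilities converge. Hence $(T_\varepsilon,Z_\varepsilon)\Rightarrow(T,Z)$ locally uniformly, with $T,Z$ of the form described above. The $s$-time needed to reach a fixed $t$ is tight, so $T(\infty)=\infty$. After discarding the states that cannot be reached, this holds from every state.

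By Step 2, $X_\varepsilon(t)-Z_\varepsilon(T_\varepsilon^{-1}(t))\to0$ locally uniformly in probability. Each fixed $t>0$ is almost surely a continuity point of $T^{-1}$, since the positive levels at which $T$ is flat are finite sums of exponential variables. This gives the convergence of finite-dimensional distributions.

If $Z$ is constant on every interval where $T$ is constant, then $Z_\varepsilon\circ T_\varepsilon^{-1}$ converges in law in the locally uniform topology. If the pieces are points, each word can be replaced by its last letter. ∎

*Proof of (b).* Let $h=\sqrt\varepsilon$. Let $v$ be the value of $-b/(m+h)$ on $G$, or $v=0$ if $G$ is empty. We modify $\mathbf k$ as follows.

- In $G_i$, add jumps to the distinguished state at rate $h$.
- Replace $\star_j$ by the states $(\star_j,\omega)$, $\omega\in\{-1,1\}^d$. The vector $\omega$ is sampled uniformly on entrance and resampled at rate $h^{-2}$.
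- At $(\star_j,\omega)$ put $V=b+(m+h)v+h^{-1}\Theta^{1/2}\omega$. For each $l$, shift the particle by one period along the $l$-th axis, in the direction of the sign of $V_l$, at rate $|V_l|/\varepsilon$.

Place all these states at distinct points of the period, and divide all rates by $m+h$. The pieces are the sets $G_i$ and the points $(\star_j,\omega)$. After adding fictitious jumps at these points, (H1) and (H2) hold with fixed constants and $R=1$.

In the clock $s$ of the undivided rates, real time is $T_\varepsilon(s)=\int_0^s(m+h)\,ds'$. The displacement in the moving frame is
$$Z_\varepsilon(s)=\int_0^s\big(b+h^{-1}\Theta^{1/2}\omega\big)\,ds'+M_\varepsilon(s)+O(\varepsilon),$$
where $M_\varepsilon$ is a martingale with variance $O(s\varepsilon/h)$. The invariance principle for the finite chain $\omega$ gives $(T_\varepsilon,Z_\varepsilon)\Rightarrow(T,Z)$. We conclude as in Step 4.

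It remains to check (15). The process $Z_\varepsilon$ is the sum of a term with bounded drift, a martingale with bounded bracket rate, and a bounded term. Also $T(1)\ge c$ with probability at least $c$ from every state, for some $c>0$. Indeed, there are finitely many states $\star_j$ and distinguished states, and if $m=0$ on $G$ then all $q_i$ are positive. So $T_\varepsilon^{-1}(1)$ has uniformly exponential tails, and (15) follows. ∎

**Remark 2.** The bound on the number of pieces cannot be dropped. Suppose that at rate one the particle enters a corridor of $1/\varepsilon$ very fast sites, each of which shifts it by one period. The limit is a Poisson process. This is not a multi-continuum process, because the jump law of a multi-continuum process has no nonzero atoms.

## 4. Memory kernels and spatial nonlocality in the limit equations

Let $\mathcal Q$ be the generator of $\mathbf k$. For $\lambda>0$ the function
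$$\hat u(\mathbf k)=\mathbb E_{\mathbf k}\int_0^\infty\mathrm e^{-\lambda t+\mathrm i\theta\cdot X(t)}dt=\mathbb E_{\mathbf k}\int_0^\infty\mathrm e^{-\lambda T(s)+\mathrm i\theta\cdot Z(s)}m(\mathbf k(s))\,ds$$
satisfies $(\lambda m+\theta\cdot\Theta\theta-\mathrm i\theta\cdot b-\mathcal Q)\hat u=m$. This is the Fourier–Laplace form of the system
$$m\,\partial_tu=\Theta\cdot\nabla\nabla u+b\cdot\nabla u+\mathcal Qu .$$

In a fixed frame we have $m=1$ and $b=0$ on $G$. Eliminating $u|_G$ by Duhamel's formula, as in [1], leaves at most $N$ equations:
$$m_j\partial_tu_j=\Theta_j\cdot\nabla\nabla u_j+b_j\cdot\nabla u_j+\sum_l\mathcal Q_{jl}u_l+\sum_l\int_0^t\mathcal K_{jl}(t-s)u_l(s)\,ds+\mathcal Q_{jG}\,\mathrm e^{t\mathcal Q_{GG}}u|_G(0).$$
The memory kernels are $\mathcal K_{jl}(t)=\mathcal Q_{jG}\,\mathrm e^{t\mathcal Q_{GG}}\mathcal Q_{Gl}$. The equation of [1] corresponds to $p=1$, $m_1=1$, $b_1=0$.

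If $m_j=0$, the $j$-th equation has no time derivative. Eliminating $u_j$ then produces the resolvent of $\Theta_j\cdot\nabla\nabla+b_j\cdot\nabla$, and $X$ has jumps unless this operator is zero. This effect is known for highly conducting fibres [20]. By Theorem 2 it is the only source of spatial nonlocality in the media considered here.

## Appendix: The proof of Proposition 2

Both statements follow from one estimate for the Poisson equation, in which no spectral gap appears.

**Lemma 4.** *Let $P$ be a Markov kernel on $\Omega$ satisfying $P\ge\delta\Pi$ and (H3). Then $P$ has a unique invariant probability measure $\pi$. Suppose that $|g|\le1$ and*
$$\Big|\int_Wg\,d\pi\Big|\le\Phi(W):=\int_WP(\xi,W^c)\,\pi(d\xi)$$
*for every union $W$ of pieces, including $\Omega$. Then $(I-P)\psi=g$ everywhere, for some $\psi$ with $|\psi|\le4N/\delta$.*

*Proof.* Put $P'=P-\delta\Pi$ and $\Gamma=(I-P')^{-1}$, so that $\delta\Gamma$ is a Markov kernel. The matrix $M_{ij}=\delta\,\nu_i\Gamma(U_j)$ is stochastic. It is irreducible by (H3). A probability measure $\pi$ is invariant for $P$ exactly when $\pi=\delta\sum\pi_i\nu_i\Gamma$, where $\pi_i=\pi(U_i)$ is the invariant vector of $M$. This gives existence and uniqueness.

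For a set of indices $J$ let
$$W=\bigcup_{i\in J}U_i,\qquad\pi^J=\delta\sum_{i\in J}\pi_i\nu_i\Gamma,\qquad F_J=\sum_{i\in J,\,j\notin J}\pi_iM_{ij}.$$
Then $\pi^J(W^c)=\pi^{J^c}(W)=F_J$. Since $\pi^JP'\le\pi^J$,
$$\Phi(W)\le\pi^JP'(W^c)+\pi^{J^c}(W)\le2F_J,\qquad\Big|\pi^J(g)-\int_Wg\,d\pi\Big|\le2F_J .$$
So the numbers $g_i=\nu_i\Gamma g$ satisfy $|\sum_{i\in J}\pi_ig_i|\le4F_J/\delta$. In particular $\sum_i\pi_ig_i=0$, and the system $c_i-(Mc)_i=g_i$ has a solution with $\min c_i=0$.

Let $c'<c''$ be two consecutive values of $c$, and take $J=\{i:c_i\ge c''\}$. The invariance of $(\pi_i)$ gives
$$\sum_{i\in J}\pi_ig_i=\sum_{i\notin J,\,j\in J}\pi_iM_{ij}c_j-\sum_{i\in J,\,j\notin J}\pi_iM_{ij}c_j\ge(c''-c')F_J .$$
As $F_J>0$, we get $c''-c'\le4/\delta$. Thus $0\le c\le4(N-1)/\delta$.

Regard $c$ as a function that is constant on pieces, and put $\psi=\Gamma(g+\delta c)$. Then $\Pi\psi=c$, so $(I-P)\psi=g$. Also $|\psi|\le4N/\delta$. ∎

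*Proof of Proposition 2(a).* Let $\mu^*$ be the image of $\mu$ under $(\xi,\eta,n)\mapsto(\eta,\xi,-n)$. Both marginals of $\tilde\mu=\mu+\mu^*$ equal $\tilde\sigma=\sigma+\sigma P\le3\sigma$. Write $\tilde\mu=\tilde\sigma(d\xi)S(\xi,de)$.

Then $S\ge P/3$ almost everywhere. By Lemma 1, $\int|n|\,S(\xi,de)\le C$ almost everywhere. Setting $S=P$ on a null set makes both bounds hold everywhere. So $S$ satisfies the hypotheses of Lemma 4 with $\delta/3$, and $\tilde\sigma$ is invariant for it.

Let $g(\xi)=\int n\,S(\xi,de)$. By symmetry, and by (2) with $\ell=1$,
$$\Big|\int_Wg\,d\tilde\sigma\Big|=\Big|\int_{\{\xi\in W,\ \eta\notin W\}}n\,d\tilde\mu\Big|\le C\,\tilde\mu(\xi\in W,\ \eta\notin W).$$
Lemma 4, applied to each coordinate, gives $\chi_\sigma$ with $|\chi_\sigma|\le C$ and $\int(n+\Delta\chi_\sigma)S(\xi,de)=0$. Multiplying by $\varphi(\xi)$ and integrating against $\tilde\sigma$ yields (5). ∎

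*Proof of Proposition 2(b).* Let $|\varphi|\le1$ and $g(\xi)=\int\zeta_\pi\cdot\Delta\varphi\,P(\xi,de)$. Then $|g|\le C$. Take $\sigma=\pi$ and apply (5) to the coordinates of $\varphi\mathbf 1_W$. This gives
$$\Big|\int_Wg\,d\pi\Big|=\Big|\int\zeta_\pi\cdot\varphi^+\,\Delta\mathbf 1_W\,d\mu\Big|\le C\int|\Delta\mathbf 1_W|\,d\hat\mu\le C\,\Phi(W).$$
The last inequality uses (2) and the equality of the stationary fluxes into and out of $W$. Lemma 4 now provides $\psi$. ∎
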